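\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\operatorname{D}\!}
\newcommand{\Er}{E_{\rm r}}
\newcommand{\Et}{E_{\rm t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\xn}{X_{\rm N}}

\title{A sharp isoperimetric inequality for electromagnetic cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

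\begin{document}
\maketitle

\noindent
{\bf Abstract:} We compare the Maxwell eigenvalues of a perfectly conducting cavity with the first eigenvalue of the Dirichlet Laplacian in the same cavity. We prove that, when the latter is prescribed, balls are the only maximizers of the product of the first three Maxwell eigenvalues, hence also of the first one. The result is global and requires neither convexity nor symmetry. It implies that a ball has a higher fundamental frequency than any other cavity containing it, although Maxwell eigenvalues are not monotone under inclusion.

\section{Introduction}

The question considered in this paper is whether the ball solves a global extremum problem for the resonant frequencies of an electromagnetic cavity. By a cavity we mean a bounded connected open set $\Omega$ in $\R^3$ whose boundary is Lipschitz and connected. Background on resonators and on the mathematics of Maxwell's equations can be found in \cite{hanyak,monk}.

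If the walls are perfectly conducting and the material constants are equal to one, the electric field of a mode with angular frequency $\sqrt\lambda$ solves
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
\cu\cu E=\lambda E,&\ {\rm in}\ \Omega,\\
\di E=0,&\ {\rm in}\ \Omega,\\
\nu\times E=0,&\ {\rm on}\ \partial\Omega,
\end{array}\right.
\end{equation}
where $\nu$ is the outer unit normal. We list the eigenvalues with multiplicity as
$$
0<\lambda_1[\Omega]\le\lambda_2[\Omega]\le\lambda_3[\Omega]\le\dots
$$
(the connectedness of $\partial\Omega$ serves only to exclude the eigenvalue zero). In a ball of radius $R$ we have $\lambda_1=\lambda_2=\lambda_3=k^2/R^2$, where
$$
k=2.7437072\ldots
$$
is the first positive zero of the derivative of $x^{-1}\sin x-\cos x$, see \cite[Appendix]{lz}.

Lamberti and Zaccaron \cite{lz} proved that balls are critical, at fixed volume or perimeter, for the elementary symmetric functions of the eigenvalues which split from a multiple one. The product $\lambda_1\lambda_2\lambda_3$ is such a function. Later work showed that this criticality does not come from global optimality. Under either constraint the infimum of $\lambda_1$ is zero and its supremum is infinite, as proved by Krej\v{c}i\v{r}\'{\i}k, Lamberti and Zaccaron \cite{klz}; see \cite{fp,lps} for higher eigenvalues and their symmetric functions. For convex cavities, Savo \cite{savo} determined $\lambda_1$ up to universal factors, and Henrot, Mazari-Fouquer, Privat and Stantejsky \cite{hmps} studied its minimization at fixed perimeter, where flat disks do better than the ball.

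A second line of research compares problem \eqref{main} with the Dirichlet Laplacian, whose eigenvalues we denote by $\vartheta_n[\Omega]$. The convex case is considered in \cite{gs,pauly}. Rohleder \cite{roh} proved that $\lambda_{2n+1}\le\vartheta_n$ in Lipschitz domains, so that $\lambda_3\le \vartheta_1$. Ferraresso and Marletta \cite{fm} have recently obtained the strict inequality between the least spectral points in general open sets. These comparisons have constant one and do not single out any shape.

Here we find the optimal constant and the optimal shape. We prove in Theorem~\ref{product} that every cavity satisfies
\begin{equation}\label{introprod}
\big(\lambda_1[\Omega]\,\lambda_2[\Omega]\,\lambda_3[\Omega]\big)^{1/3}\le\frac{k^2}{\pi^2}\,\vartheta_1[\Omega],
\end{equation}
{\it with equality if and only if $\Omega$ is a ball}. Thus, if the size of a cavity is measured by $\vartheta_1$, the critical shape of \cite{lz} becomes the unique global maximizer. In particular
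\begin{equation}\label{introfirst}
\frac{\lambda_1[\Omega]}{\vartheta_1[\Omega]}\le\frac{k^2}{\pi^2}=0.7627\ldots
\end{equation}
We do not know of an earlier inequality for problem \eqref{main} which holds in all cavities and characterizes the ball.

In a simply connected plane domain the eigenvalues of the $\cu\cu$ operator are the positive Neumann eigenvalues. The planar analogue of \eqref{introfirst} then follows from the Szeg\H{o}--Weinberger inequality \cite{szego,wein} and the Faber--Krahn inequality, with the area as an intermediate quantity. By \cite{klz}, the volume cannot play this role in three dimensions.

As in the work of Payne, P\'olya and Weinberger \cite{ppw} and of Ashbaugh and Benguria \cite{ab} on $\vartheta_2/\vartheta_1$, our trial fields are multiples of the first Dirichlet eigenfunction $u$. As in \cite{ab}, the multipliers are taken from the ball. However, we do not evaluate them at the position $x$, and we use no rearrangement. Three trial fields are made divergence free by subtracting the gradients of three potentials $\varphi=(\varphi_1,\varphi_2,\varphi_3)$. In the ball, the quotient $\varphi/u$ determines the position. In a general cavity we use this quotient {\it in place of} the position, which leads to a fixed point problem for $\varphi$. We then add null Lagrangians to the energy density, in the manner of the classical field theory of the calculus of variations, so as to make it pointwise non-negative. This gives \eqref{introfirst} with a remainder. The remainder controls the traceless part of the Gram matrix of the trial fields, and \eqref{introprod} follows. The pointwise step amounts to the positivity of two explicit $3\times3$ matrices depending on one variable, which we check on their power series.

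Purely geometric bounds are obtained as by-products. For example, if $\Omega$ contains a ball of radius $R$ then
$$
\lambda_1[\Omega]\le k^2/R^2,
$$
and equality holds only if $\Omega$ is that ball, see Corollary~\ref{geometric}. We do not decide whether the geometric mean in \eqref{introprod} can be replaced by the arithmetic mean.

Section~\ref{prelim} collects the variational tools. The trial fields are constructed in Section~\ref{transec} and estimated in Section~\ref{estsec}. Section~\ref{maxsec} contains the proof of \eqref{introprod} and its consequences. The computations with power series are in the Appendix.

\section{Preliminaries on the Maxwell and Dirichlet problems}\label{prelim}

All functions are real valued and $\|\cdot\|$ is the norm of $L^2(\Omega)$. For matrices we use the scalar product $A:A'=\tr(A^TA')$ and the associated norm $|A|$. The Jacobian matrix $\D\varphi$ has rows $\nabla\varphi_i$. If $U$ is a matrix field with rows $U^{(i)}$, we set $|\cu U|^2=\sum_i|\cu U^{(i)}|^2$.

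Let $H_0(\cu,\Omega)$ be the closure of $(C_c^\infty(\Omega))^3$ in the graph norm of $\cu$, and let $\xn(\di0,\Omega)$ be its subspace of divergence free fields. The latter is compactly embedded into $(L^2(\Omega))^3$, see \cite{weber}. The numbers $\lambda_n[\Omega]$ are the min-max values of $\|\cu E\|^2/\|E\|^2$ on this space.

The orthogonal projection of $(L^2(\Omega))^3$ onto the divergence free fields is $\mathbb{P}w=w-\nabla\psi$, where $\psi\in H^1_0(\Omega)$ solves $\Delta\psi=\di w$. We call $\psi$ the potential of $w$.

\begin{lem}\label{ritz}
Let $U^{(1)},U^{(2)},U^{(3)}\in(H^1_0(\Omega))^3$ and $E^{(i)}=\mathbb{P}U^{(i)}$. Set
\begin{equation}\label{matrices}
\cA_{ij}=\into\cu U^{(i)}\cdot\cu U^{(j)}\,dx,\qquad
\cM_{ij}=\into E^{(i)}\cdot E^{(j)}\,dx=\into U^{(i)}\cdot E^{(j)}\,dx .
\end{equation}
If $\cM$ is positive definite then $\lambda_1[\Omega]\lambda_2[\Omega]\lambda_3[\Omega]\le\det\cA/\det\cM$.
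\end{lem}

\begin{proof}
Since $\nabla H^1_0(\Omega)\subset H_0(\cu,\Omega)$, the fields $E^{(i)}$ belong to $\xn(\di0,\Omega)$, and $\cu E^{(i)}=\cu U^{(i)}$. By the Min-Max Principle, $\lambda_n[\Omega]$ does not exceed the $n$-th eigenvalue of $\cM^{-1}\cA$ for $n=1,2,3$.
\end{proof}

Inequality \eqref{introprod} is invariant under dilations. Until the end of Section~\ref{estsec} we therefore assume that $\vartheta_1[\Omega]=\pi^2$, and we fix $u\in H^1_0(\Omega)$ such that
$$
-\Delta u=\pi^2u,\qquad u>0,\qquad \|u\|=1 .
$$
A Lipschitz function $\Theta$ on $\R^3$, with scalar, vector or matrix values, will be called admissible if $\Theta(y)-y\cdot\nabla\Theta(y)$ is essentially bounded.

\begin{lem}\label{ground} The function $u$ has the following properties.
\begin{itemize}
\item[(i)] $\|\nabla\psi\|^2=\|u\nabla(\psi/u)\|^2+\pi^2\|\psi\|^2$ for all $\psi\in H^1_0(\Omega)$.
\item[(ii)] $\|\mathbb{P}(ua)\|^2\ge3/4$ for all unit vectors $a\in\R^3$.
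\item[(iii)] If $\Theta$ is admissible and $\varphi\in(H^1_0(\Omega))^3$, the components of $u\,\Theta(\varphi/u)$ belong to $H^1_0(\Omega)$.
\end{itemize}
\end{lem}

\begin{proof}
Statement (i) is the usual ground state representation. For $\psi\in C_c^\infty(\Omega)$ it is obtained by testing the equation of $u$ with $\psi^2/u$, and it extends by density. If $\psi$ is the potential of $ua$, an integration by parts and (i) give
$$
\|\nabla\psi\|^2=\into ua\cdot\nabla\psi\,dx=\frac12\into u^2a\cdot\nabla(\psi/u)\,dx\le\frac12\|\nabla\psi\|,
$$
which proves (ii). Finally, the map $(t,w)\mapsto t\,\Theta(w/t)$ has bounded gradient in the half-space $t>0$. It extends to a Lipschitz map on $\R^4$ vanishing at the origin, and (iii) follows.
\end{proof}

We shall use two null Lagrangians. If $\psi\in H^1_0(\Omega)$ and $\Psi_1,\Psi_2\in(H^1_0(\Omega))^3$ then, by approximation with test functions,
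\begin{equation}\label{null}
\into\di(\psi\Psi_1)\,dx=0,\qquad
\into\big(\di\Psi_1\di\Psi_2-\tr(\D\Psi_1\D\Psi_2)\big)\,dx=0 .
\end{equation}

\section{Transplantation of the eigenvectors of the ball}\label{transec}

We set
$$
\mu=k^2=7.527929\ldots,\qquad C=2-\frac4\mu,\qquad \delta=\frac2{25}.
$$
In the sequel $r\in[0,1]$ and $s=1-r^2$. A prime stands for $d/dr$ and a dot for $d/ds$. Denoting by $j_n$ the spherical Bessel functions, we define
$$
z=j_0(\pi r),\qquad v=\frac{j_0(kr)}{kj_1(k)},\qquad B=v',\qquad
\Er=-\frac{2B}{\mu r},\qquad \Et=v+\frac{B}{\mu r}.
$$
The definition of $k$ means that $kj_0(k)=j_1(k)$. Hence $v=1/\mu$, $B=-1$ and $\Et=0$ at $r=1$. The equation $v''+2v'/r+\mu v=0$ gives
\begin{equation}\label{radialmaxwell}
(rB)'=-\mu r\Et,\qquad (r\Et)'=\Er+rB .
\end{equation}
This is the radial form of Maxwell's equations: with $e=x/|x|$ and $r=|x|$, the rows of $\Et I+(\Er-\Et)\,e\otimes e$ span the first eigenspace of the unit ball.

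We add gradients to these rows in order to make them vanish on the sphere. Let
$$
h=-\frac{B+r}{\mu r}+\frac\delta8s^2,\qquad p=rh .
$$
Adding the Jacobian matrix of $pe$ we obtain $fI+(q-f)\,e\otimes e$, where
$$
f=\Et+\frac pr=v-\frac1\mu+\frac\delta8s^2,\qquad q=\Er+p'=f-\frac\delta2r^2s .
$$
The term containing $\delta$ is a choice of gauge, made so that the quadratic forms of Section~\ref{estsec} are positive. Our null Lagrangians will be built from
$$
\Pi=Czz'-2B\Et,\qquad
Z=r^2\Big(\frac C2(zz''-z'^2)+B\Et'-B'\Et\Big)-2Bp,\qquad
Y=-\Pi-\frac{2Z}r .
$$
It is convenient to divide out the zeros at $r=1$. We set
\begin{gather*}
(\hat z,\hat f,\hat q,\hat h,\hat p)=\frac2s\,(z,f,q,h,p),\qquad
(\hat Y,\hat Z)=\frac4{s^2}\,(Y,Z),\\
G=\hat Z/r^2,\qquad P=\mu\hat h^2,\qquad W=C\hat z^2+\mu\hat p^2-2\hat f^2 .
\end{gather*}
Note that $\hat q=\hat f-\delta r^2$.

\begin{lem}\label{identities}
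We have
\begin{align}
(r^2\Pi)'&=r^2\big(C(z'^2-\pi^2z^2)+\mu(\Er^2+2\Et^2)-2B^2\big),\label{piprime}\\
Z'&=\Pi+2\mu p\Et-2B(q-f).\label{zprime}
\end{align}
Moreover, $\hat z$, $\hat f$, $\hat q$, $\hat h$, $G$, $\hat Y/r$ and $W/s^2$ are entire functions of $s$, and
\begin{equation}\label{rim}
\hat z=\hat f=1,\quad \hat q=1-\delta,\quad \hat p=2/\mu,\quad G=\delta,\quad \hat Y=2(1-\delta)\qquad{\rm at}\ r=1 .
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{piprime} follows from $(r^2z')'=-\pi^2r^2z$ and \eqref{radialmaxwell}. Since $r^2(zz''-z'^2)=z^2-1$, equations \eqref{radialmaxwell} also give
$$
Z=\frac C2(z^2-1)+\mu r^2\Et^2+\Big(r^2-\frac2\mu\Big)B^2-2Bp .
$$
Thus $Z=0$ at $r=1$, and $Z'=Czz'-2B\Er-2(Bp)'$, which is equivalent to \eqref{zprime}.

The functions $z,f,q,h,Z/r^2,Y/r$ are even and entire in $r$, hence entire in $s$. The differential equations of $z$ and $v$ yield
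$$
z=\frac s2+\frac38s^2+O(s^3),\qquad v=\frac1\mu+\frac s2+\frac{s^2}4+\frac{10-\mu}{48}s^3+O(s^4).
$$
Therefore, up to $O(s^2)$,
$$
\hat z=1+\frac34s,\qquad \hat f=1+\frac{2+\delta}4s,\qquad
\hat h=\frac2\mu+\Big(\frac5{2\mu}-\frac{1-\delta}4\Big)s,\qquad B=-r(1+s).
$$
Substituting, and using $\Et=f-h$, we find $W=O(s^2)$ and $\Pi=-s^2/2+O(s^3)$. By \eqref{zprime} we get $Z'=-\delta s+O(s^2)$, hence $Z=\delta s^2/4+O(s^3)$. The remaining statements follow.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lem}\label{profiles}
On $[0,1]$ we have $\hat p'>0$, $\hat z'\le0$, $\hat q'\le0$, $(\hat q/\hat z)'\ge0$ and
$$
0.8\,\hat z\le\hat q\le\hat f\le\hat z,\qquad \hat f\ge1,\qquad 1.6\,\hat f^2+4\pi^2\hat p^2\ge4.2 .
$$
\end{lem}

In particular, the map $\xi\mapsto(\hat h/\hat z)\,\xi$, where the profiles are evaluated at $r=|\xi|$, is a smooth diffeomorphism of $\{|\xi|\le1\}$ onto $\{|y|\le2/\mu\}$. We denote its inverse by $\Xi$, and we set $\Xi(y)=y/|y|$ for $|y|\ge2/\mu$. Given a vector field $\varphi$ on $\Omega$, we define
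\begin{equation}\label{trial}
y=\frac\varphi u,\qquad \xi=\Xi(y),\qquad r=|\xi|,\qquad \rho=\frac u{\hat z},\qquad
U=U[\varphi]=\rho\,\big(\hat fI-\delta\,\xi\otimes\xi\big).
\end{equation}
From now on all profiles are evaluated at this function $r$. The symmetric matrix $U/u$ is an admissible function of $y$, and its eigenvalues lie in $[0.8,1]$ by Lemma~\ref{profiles}.

\begin{thm}\label{fixed}
There exists $\varphi\in(H^1_0(\Omega))^3$ such that $\varphi_i$ is the potential of the $i$-th row of $U[\varphi]$ for $i=1,2,3$.
\end{thm}

\begin{proof}
Consider the map of $(L^2(\Omega))^3$ to itself which takes $\varphi$ to the potentials of the rows of $U[\varphi]$. It is continuous, because $U/u$ is a Lipschitz function of $y$. Its range is bounded in $(H^1_0(\Omega))^3$, because $|U|\le\sqrt3\,u$. By the theorems of Rellich and Schauder it has a fixed point.
\end{proof}

We fix such a field $\varphi$. By Lemma~\ref{ground}~(iii) the rows of $U$ belong to $(H^1_0(\Omega))^3$, and their projections $E^{(i)}$ are the rows of $U-\D\varphi$. Let $\cA$ and $\cM$ be the matrices \eqref{matrices}. We also set
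$$
g=|y|,\qquad \Omega_0=\{g<2/\mu\},\qquad \Omega_1=\{g\ge2/\mu\}.
$$
The field $y$ is locally of class $H^1$. Sobolev functions which agree on a measurable set have the same gradient almost everywhere on it, so the chain rule can be applied separately on $\Omega_0$ and on $\Omega_1$.

Where $\varphi\ne0$ we put $e=\varphi/|\varphi|$ and write
$$
\varphi=\pp\,e,\qquad U=\ff I+(\qq-\ff)\,e\otimes e,\qquad \ff=\rho\hat f,\quad \qq=\rho\hat q,\quad \pp=ug .
$$
Pointwise computations at such a point $x$ are made in a constant orthonormal basis whose third vector is $e(x)$. We write $\nabla_\perp=(\partial_1,\partial_2)$ and
$$
\partial_3e=(\kappa_1,\kappa_2,0),\qquad (\partial_je_i)_{i,j=1,2}=\eta I+\Sigma+\Gamma,
$$
where $\eta$ is a scalar, $\Sigma$ is symmetric and traceless, and $\Gamma$ is skew-symmetric. Since $\nabla e_3=0$ at $x$, a computation of the components gives
\begin{align}
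|U-\D\varphi|^2&=(\qq-\partial_3\pp)^2+2(\ff-\pp\eta)^2+|\nabla_\perp\pp|^2+\pp^2\big(|\kappa|^2+|\Sigma|^2+|\Gamma|^2\big),\label{mass}\\
|\cu U|^2&=2\big(\partial_3\ff-(\qq-\ff)\eta\big)^2+|\nabla_\perp\ff|^2+|\nabla_\perp\qq-(\qq-\ff)\kappa|^2\nonumber\\
&\quad+(\qq-\ff)^2\big(|\Sigma|^2+3|\Gamma|^2\big).\label{curl}
\end{align}

\begin{lem}\label{gram}
The eigenvalues of $\cM$ belong to $[0.46,1]$, and $\tr\cM\ge4.2\,\|\rho\|^2$.
\end{lem}

\begin{proof}
Let $a$ be a unit vector. We have $\cM a\cdot a=\|\mathbb{P}(Ua)\|^2$, $|Ua|\le u$ and $|Ua-0.9\,ua|\le0.1\,u$. By Lemma~\ref{ground}~(ii),
$$
1\ge\|\mathbb{P}(Ua)\|\ge0.9\,\frac{\sqrt3}2-0.1>\sqrt{0.46}.
$$

To prove the second statement, write $\qq=u\,b(g)$. By Lemma~\ref{profiles}, $b$ is non-decreasing and $b/g$ is non-increasing, so $0\le b-g\,db/dg\le b$. Since $|\D y|^2\ge(\partial_3g)^2+2g^2\eta^2$, we get
$$
U:\D\varphi-\frac12\di(\qq\varphi)=\frac{u^2}2\Big(b-g\frac{db}{dg}\Big)\partial_3g+(2\ff-\qq)\,ug\eta\le J\,u|\D y|,
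$$
where $J^2=\qq^2/4+(2\ff-\qq)^2/2$. Where $\varphi=0$ the left-hand side vanishes almost everywhere. By Theorem~\ref{fixed} and \eqref{null}, its integral equals $\|\D\varphi\|^2$. Thus Lemma~\ref{ground}~(i) gives
$$
\|\D\varphi\|^2+4\pi^2\|\varphi\|^2=5\|\D\varphi\|^2-4\|u\D y\|^2\le\frac{25}{16}\|J\|^2 .
$$
As $0.92\,\ff\le\qq\le\ff$, we have $2\ff^2+\qq^2-\frac{25}{16}J^2\ge1.6\,\ff^2$. Moreover $|\varphi|\ge\rho\hat p$. Hence
$$
\tr\cM=\|U\|^2-\|\D\varphi\|^2\ge\into\rho^2\big(1.6\,\hat f^2+4\pi^2\hat p^2\big)\,dx,
$$
and Lemma~\ref{profiles} completes the proof.
\end{proof}

\section{Null Lagrangians and estimates for the trial fields}\label{estsec}

The purpose of this section is to estimate the deficit
$$
\cR=\mu\tr\cM-\tr\cA=\into\big(\mu|U-\D\varphi|^2-|\cu U|^2\big)\,dx
$$
and the traceless part of $\cM$. We begin by choosing suitable densities for both. Set
\begin{gather*}
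V=\rho^2\hat Ye\ \ {\rm in}\ \Omega_0,\qquad V=\mu(1-\delta)\,u\varphi\ \ {\rm in}\ \Omega_1,\\
\mathcal{N}=\di(\rho\xi)\di(\rho G\xi)-\tr\big(\D(\rho\xi)\D(\rho G\xi)\big),\\
\mathcal{G}=\mathbf{1}_{\Omega_1}\Big(|\D\varphi|^2-u^2|\D y|^2-\pi^2|\varphi|^2-\frac4{\mu^2}\big(|\nabla u|^2-\pi^2u^2\big)\Big).
\end{gather*}
By \eqref{rim}, the fields $V/u^2$, $\rho\xi/u$ and $\rho G\xi/u$ are admissible functions of $y$. Hence $\di V$ and $\mathcal{N}$ have integral zero by \eqref{null}. The same holds for $\mathcal{G}$. To see this, apply Lemma~\ref{ground}~(i) to $\varphi$ and to $uy_0$, where $y_0$ is the projection of $y$ onto $\{|y|\le2/\mu\}$, and subtract. Therefore $\cR=\into\cL\,dx$, where
\begin{equation}\label{lagrangian}
\cL=\mu|U-\D\varphi|^2-|\cu U|^2+C\big(|\nabla u|^2-\pi^2u^2\big)+\di V+\mathcal{N}-\mu\mathcal{G}.
\end{equation}

Next we introduce five entire functions of $s$:
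\begin{gather*}
c_1=\tfrac12(\hat q\hat p'-\hat p\hat q'),\qquad c_2=c_1+\hat f^2-\hat q^2,\qquad c_3=\tfrac13\big((\hat f+\hat q)\hat h-c_2\big),\\
c_4=\hat f\hat h-2c_3,\qquad c_5=\hat f\hat p'-(rc_3)' .
\end{gather*}
Let $l=0.1531\ldots$ be the value of $c_4$ at $r=1$. We set $\omega=rc_3$ in $\Omega_0$ and $\omega=(g-l)/2$ in $\Omega_1$; the two expressions agree for $g=2/\mu$. Given a constant symmetric traceless matrix $S$, we define
\begin{gather*}
V_S=\tfrac12\qq\pp\,(Se\cdot e)\,e+\rho^2\omega\,\big(Se-(Se\cdot e)\,e\big),\\
\cL_S=\sum_{i,j=1}^3S_{ij}\,U^{(i)}\cdot E^{(j)}+\di V_S .
\end{gather*}
Again $V_S/u^2$ is an admissible function of $y$, so $S:\cM=\into\cL_S\,dx$.

The following theorem rests on the pointwise bounds of Lemma~\ref{pointwise} below.

\begin{thm}\label{deficit}
There is a universal constant $c>0$ such that
\begin{equation}\label{deficit1}
\cR\ge c\int_{\Omega_0}\rho^2|\D\xi-I|^2\,dx+c\int_{\Omega_1}u^2\,dx .
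\end{equation}
Moreover,
\begin{equation}\label{deficit2}
\Big|\cM-\frac{\tr\cM}3I\Big|^2\le\frac14\,\|\rho\|^2\,\cR .
\end{equation}
\end{thm}

\begin{proof}
Estimate \eqref{deficit1} follows by integrating the lower bounds for $\cL$ in Lemma~\ref{pointwise}. The same lemma and the Cauchy--Schwarz inequality give $|S:\cM|\le\frac12|S|\,\|\rho\|\,\cR^{1/2}$. We take for $S$ the traceless part of $\cM$.
\end{proof}

\begin{lem}\label{pointwise}
There is a universal constant $c>0$ such that $\cL\ge c\rho^2|\D\xi-I|^2$ almost everywhere in $\Omega_0$ and $\cL\ge cu^2$ almost everywhere in $\Omega_1$. Moreover, $\cL_S^2\le\frac14|S|^2\rho^2\cL$ almost everywhere in $\Omega$.
\end{lem}

\begin{proof}
{\it Step 1: reduction.} Until Step 5 we work at a point where $\varphi\ne0$, in the basis of Section~\ref{transec}. The fields $\rho\xi$ and $\rho G\xi$ are multiples of $e$, and the product of their coefficients is $\rho^2\hat Z$. It follows that
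\begin{equation}\label{enne}
\mathcal{N}=2\eta\,\partial_3(\rho^2\hat Z)-\kappa\cdot\nabla_\perp(\rho^2\hat Z)+\rho^2\hat Z\big(2\eta^2-|\Sigma|^2+|\Gamma|^2\big).
\end{equation}
Let $S^0$ be the traceless part of $(S_{ij})_{i,j=1,2}$, and let $\bar p=\pp/\rho$. Thus $\bar p=\hat p$ in $\Omega_0$ and $\bar p=g$ in $\Omega_1$. We have
\begin{align*}
\sum_{i,j}S_{ij}U^{(i)}\cdot E^{(j)}&=S_{33}\big(\qq^2-\ff^2-\qq\,\partial_3\pp+\ff\pp\eta\big)-\sum_{j=1}^2S_{3j}\big(\ff\,\partial_j\pp+\qq\pp\kappa_j\big)-\ff\pp\,S^0:\Sigma,\\
\di V_S&=S_{33}\big(\tfrac12\partial_3(\qq\pp)+(\qq\pp-3\rho^2\omega)\eta\big)\\
&\quad+\sum_{j=1}^2S_{3j}\big(\partial_j(\rho^2\omega)+(\qq\pp-\rho^2\omega)\kappa_j\big)+\rho^2\omega\,S^0:\Sigma .
\end{align*}
Hence $\cL_S=\rho^2(S_{33}\ell_3+S_{31}\ell_1+S_{32}\ell_2+S^0:\ell_0)$, where
\begin{equation}\label{elle}
\begin{split}
\ell_3&=\hat q^2-\hat f^2-\tfrac12(\hat q\,\partial_3\bar p-\bar p\,\partial_3\hat q)+\big((\hat f+\hat q)\bar p-3\omega\big)\eta,\\
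\ell_j&=(2\omega-\hat f\bar p)\,\partial_j\log\rho+\partial_j\omega-\hat f\,\partial_j\bar p-\omega\kappa_j,\qquad j=1,2,\\
\ell_0&=(\omega-\hat f\bar p)\,\Sigma .
\end{split}
\end{equation}
In both regions we shall write $\cL=\rho^2(Q_0+Q_1+Q_2+Q_3)$ and prove that
\begin{equation}\label{goal}
Q_3\ge\tfrac83\ell_3^2,\qquad Q_j\ge2\ell_j^2\quad(j=1,2),\qquad Q_0\ge4|\ell_0|^2 .
\end{equation}
Since $|S|^2=\frac32S_{33}^2+2S_{31}^2+2S_{32}^2+|S^0|^2$, the bound for $\cL_S$ then follows from the Cauchy--Schwarz inequality.

\medskip
{\it Step 2: cancellations in $\Omega_0$.} Here $s>0$. With $\sigma=2\rho/s$ we have
$$
(u,\ff,\qq,\pp)=\sigma\,(z,f,q,p),\qquad V=\sigma^2Ye,\qquad \rho^2\hat Z=\sigma^2Z .
$$
We use the variables
$$
\alpha=\nabla\log\sigma,\qquad \beta=\nabla r-e,\qquad \gamma=(r\kappa_1,\,r\kappa_2,\,r\eta-1),
$$
in terms of which
\begin{equation}\label{dxi}
|\D\xi-I|^2=|\beta|^2+\gamma_1^2+\gamma_2^2+2\gamma_3^2+r^2|\Sigma|^2+r^2|\Gamma|^2 .
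\end{equation}
By \eqref{mass}, \eqref{curl} and \eqref{enne}, $\cL/\sigma^2$ is a polynomial of degree two in $\alpha,\beta,\gamma,\Sigma,\Gamma$. Note that $q-p'=\Er$, $f-p/r=\Et$ and $f'-(q-f)/r=B$. The constant term is therefore
$$
C(z'^2-\pi^2z^2)+\mu(\Er^2+2\Et^2)-2B^2+r^{-2}(r^2Y+2rZ)',
$$
and it vanishes by \eqref{piprime}. The linear part involves only $\alpha_3,\beta_3,\gamma_3$. Using $\mu\Er=-2B/r$, we find the coefficients
\begin{align*}
\alpha_3:&\qquad 2\big(\Pi+Y+2Z/r\big),\\
\beta_3:&\qquad 2Cz'^2-4B(f'-p'/r)+Y'+2Z'/r,\\
\gamma_3:&\qquad \tfrac2r\big(Y+Z'+2Z/r-2\mu p\Et+2B(q-f)\big).
\end{align*}
The first vanishes by the definition of $Y$, and the third by \eqref{zprime}. The second equals
$$
2Cz'^2-4B\Et'+4Bp/r^2-\Pi'+2Z/r^2,
$$
which vanishes by the definition of $Z$. Thus only the quadratic part is left.

\medskip
{\it Step 3: the quadratic forms in $\Omega_0$.} Put $\hat\alpha=\alpha-2r\beta/s$, so that $\hat\alpha_j=\partial_j\log\rho$ for $j=1,2$. For a profile $w$ and $j=1,2,3$ write
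$$
[w]_j=w\hat\alpha_j+w'\beta_j,\qquad \zeta_j=(2\hat Z\hat\alpha_j+\hat Z'\beta_j)/r .
$$
Then $\sigma(z\alpha_j+z'\beta_j)=\rho[\hat z]_j$, and similarly for $f,q,p$, while $\sigma^2(2Z\alpha_j+Z'\beta_j)=\rho^2r\zeta_j$. We obtain $\cL=\rho^2(Q_0+Q_1+Q_2+Q_3)$ with
\begin{align*}
Q_3&=C[\hat z]_3^2+\mu[\hat p]_3^2-2\big([\hat f]_3+\delta r\gamma_3\big)^2+2\zeta_3\gamma_3+2(P+G)\gamma_3^2,\\
Q_j&=C[\hat z]_j^2+\mu[\hat p]_j^2-[\hat f]_j^2-\big([\hat q]_j+\delta r\gamma_j\big)^2-\zeta_j\gamma_j+P\gamma_j^2,\qquad j=1,2,\\
Q_0&=(P-G-\delta^2r^2)\,r^2|\Sigma|^2+(P+G-3\delta^2r^2)\,r^2|\Gamma|^2 .
\end{align*}
Formulas \eqref{elle} become
$$
\ell_3=-c_1\beta_3+c_2\gamma_3,\qquad \ell_j=-(rc_4\hat\alpha_j+c_5\beta_j+c_3\gamma_j),\qquad \ell_0=-(c_3+c_4)\,r\Sigma .
$$
We regard $Q_3-\frac83\ell_3^2$ as a form in $(s\hat\alpha_3-2r\beta_3,\,\beta_3,\,\gamma_3)$, and $Q_j-2\ell_j^2$ as a form in $(\hat\alpha_j,\beta_j,\gamma_j)$. Their matrices are, respectively,
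\begin{equation}\label{twomatrices}
\begin{pmatrix}a_{11}&-ra_{12}&-ra_{13}\\-ra_{12}&a_{22}&a_{23}\\-ra_{13}&a_{23}&a_{33}\end{pmatrix},
\qquad
\begin{pmatrix}b_{11}&-rb_{12}&-rb_{13}\\-rb_{12}&b_{22}&b_{23}\\-rb_{13}&b_{23}&b_{33}\end{pmatrix}.
\end{equation}
Here, with $K=C\hat z'^2+\mu\hat p'^2-2\hat f'^2$ and $N=W+\hat f^2-\hat q^2$,
\begin{align*}
a_{11}&=W/s^2, & b_{11}&=N-2r^2c_4^2,\\
a_{12}&=s\,\dot a_{11}, & b_{12}&=\dot N+2c_4c_5,\\
a_{13}&=2(\delta\hat f-G)/s, & b_{13}&=G+\delta\hat q+2c_3c_4,\\
a_{22}&=K-4r^2(a_{11}+a_{12})-\tfrac83c_1^2, & b_{22}&=K+\hat f'^2-\hat q'^2-2c_5^2,\\
a_{23}&=\hat Z'/r-2\delta r\hat f'-2r^2a_{13}+\tfrac83c_1c_2, & b_{23}&=-\hat Z'/(2r)-\delta r\hat q'-2c_3c_5,\\
a_{33}&=2(P+G-\delta^2r^2)-\tfrac83c_2^2, & b_{33}&=P-\delta^2r^2-2c_3^2 .
\end{align*}
By Lemma~\ref{identities} these are entire functions of $s$, and they do not depend on $\Omega$. Lemma~\ref{positive} in the Appendix shows that, for all $r$ in the closed interval $[0,1]$, both matrices are positive definite and
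\begin{equation}\label{tangential}
P-G-\delta^2r^2>4(c_3+c_4)^2,\qquad P+G-3\delta^2r^2>0 .
\end{equation}
This proves \eqref{goal} in $\Omega_0$. By \eqref{dxi} and the compactness of $[0,1]$, it also gives $\cL\ge c\rho^2|\D\xi-I|^2$.

\medskip
{\it Step 4: the region $\Omega_1$.} Here $r=1$, $\rho=\ff=u$, $\qq=0.92\,u$ and $\hat Z=\delta$. Now let $\alpha=\nabla\log u$. Since $C+4/\mu=2$, formula \eqref{lagrangian} reads
\begin{align*}
\cL&=2u^2(|\alpha|^2-\pi^2)-|\cu U|^2+\mathcal{N}\\
&\quad+\mu u^2\big(|\D y|^2+\pi^2g^2+2+0.92^2-0.92\,\partial_3g-2.16\,g\eta\big).
\end{align*}
By \eqref{curl} and \eqref{enne} the terms containing $\alpha_3$ cancel, and $\cL=u^2(Q_0+Q_1+Q_2+Q_3)$ with
\begin{align*}
Q_3&=c_*+\mu(\partial_3g-0.46)^2+2\mu(g\eta-0.54)^2+2\delta(1-\delta)\eta^2,\\
Q_j&=0.1536\,(\alpha_j-\kappa_j)^2+\mu(\partial_jg)^2+(\mu g^2-2\delta)\kappa_j^2,\qquad j=1,2,\\
Q_0&=(\mu g^2-\delta-\delta^2)|\Sigma|^2+(\mu g^2+\delta-3\delta^2)|\Gamma|^2,
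\end{align*}
where $c_*=2.0516\,\mu+\pi^2(\mu g^2-2)$. The inequality $g\ge2/\mu$ implies
$$
c_*\ge2.0516\,\mu-C\pi^2>0.9,\qquad \mu g^2-2\delta\ge5g^2,\qquad l\le0.58\,g .
$$
In particular $\cL\ge0.9\,u^2$. With $t=0.42+1.5\,l/g\in[0.42,1.29]$, formulas \eqref{elle} become
\begin{gather*}
\ell_3=(0.54\,t-0.3652)-0.46\,(\partial_3g-0.46)+t\,(g\eta-0.54),\\
\ell_j=-l(\alpha_j-\kappa_j)-\frac12\partial_jg-\frac{g+l}2\kappa_j,\qquad \ell_0=-\frac{g+l}2\,\Sigma .
\end{gather*}
By the Cauchy--Schwarz inequality,
\begin{gather*}
\ell_3^2\le\Big(\frac{0.34^2}{0.9}+\frac{0.46^2}\mu+\frac{1.29^2}{2\mu}\Big)Q_3\le0.27\,Q_3,\\
\ell_j^2\le\Big(\frac{l^2}{0.1536}+\frac1{4\mu}+\frac{0.8^2}5\Big)Q_j\le0.32\,Q_j,\qquad |\ell_0|^2\le\frac{0.8^2}5\,Q_0 .
\end{gather*}
Thus \eqref{goal} holds in $\Omega_1$.

\medskip
{\it Step 5: the set where $\varphi=0$.} The function $\frac12\hat q\hat h-c_3$ is smooth in $r^2$ and vanishes at $r=0$. Hence $V_S/u^2$ is a smooth function of $\xi$ near $\xi=0$, as are $V/u^2$, $U/u$, $\varphi/u$, $\rho/u$ and $G$. It follows that $\cL/\rho^2$ and $\cL_S/\rho^2$ are continuous functions of $(\xi,\D\xi,\nabla\log u)$ for $|\xi|<1$. The inequalities of Step 3 are algebraic and hold for all values of these variables with $\xi\ne0$. By continuity they hold for $\xi=0$ too.
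\end{proof}

\section{Maximality of balls for the product of the eigenvalues}\label{maxsec}

We can now prove the result announced in the Introduction.

\begin{thm}\label{product}
Let $\Omega$ be a bounded domain in $\R^3$ with Lipschitz and connected boundary. Then
\begin{equation}\label{productineq}
\lambda_1[\Omega]\,\lambda_2[\Omega]\,\lambda_3[\Omega]\le\Big(\frac{k^2}{\pi^2}\,\vartheta_1[\Omega]\Big)^3,
\end{equation}
and equality holds if and only if $\Omega$ is a ball.
\end{thm}

\begin{proof}
After a dilation we have $\vartheta_1[\Omega]=\pi^2$, and we can use the trial fields of Section~\ref{transec}. Let $M=\frac13\tr\cM$ and $\epsilon=\cR/(\mu M)$. By Theorem~\ref{deficit}, $\epsilon\ge0$. The matrix $\cA$ is positive semidefinite and $\tr\cA=\mu M(3-\epsilon)$, hence
\begin{equation}\label{deta}
\det\cA\le\mu^3M^3(1-\epsilon/3)^3\le\mu^3M^3\exp(-\epsilon).
\end{equation}

Write the eigenvalues of $\cM$ as $M(1+m_i)$, so that $m_1+m_2+m_3=0$. Lemma~\ref{gram} gives $1+m_i\ge3\cdot0.46/2.46>0.56$ and $M\ge1.4\,\|\rho\|^2$. By \eqref{deficit2},
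$$
\sum_{i=1}^3m_i^2\le\frac{\|\rho\|^2\cR}{4M^2}\le\frac\mu{5.6}\,\epsilon\le1.35\,\epsilon .
$$
The function $(t-\log(1+t))/t^2=\int_0^1\tau(1+t\tau)^{-1}d\tau$ is decreasing in $t$ and is smaller than $0.73$ at $t=-0.44$. Therefore
\begin{equation}\label{detm}
\det\cM\ge M^3\exp\Big(-0.73\sum_{i=1}^3m_i^2\Big)\ge M^3\exp(-0.99\,\epsilon).
\end{equation}
By Lemma~\ref{ritz}, \eqref{deta} and \eqref{detm},
$$
\lambda_1[\Omega]\,\lambda_2[\Omega]\,\lambda_3[\Omega]\le\mu^3\exp(-\epsilon/100)\le\mu^3,
$$
which is \eqref{productineq}.

Equality holds for balls. Conversely, if equality holds then $\cR=0$. By \eqref{deficit1}, the set $\Omega_1$ is negligible and $\D\xi=I$ almost everywhere. Since $\xi$ is locally of class $H^1$ and $\Omega$ is connected, $\xi(x)=x-x_0$ for some $x_0\in\R^3$. As $|\xi|\le1$, the open set $\Omega$ is contained in the unit ball centred at $x_0$. Both sets have first Dirichlet eigenvalue $\pi^2$. Thus the extension of $u$ by zero is a first eigenfunction of the ball, and so it is positive almost everywhere in the ball. It follows that $\Omega$ is dense in the ball. A Lipschitz domain is the interior of its closure, hence $\Omega$ is the ball.
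\end{proof}

\begin{cor}\label{first}
Every cavity $\Omega$ satisfies
$$
\lambda_1[\Omega]\le\frac{k^2}{\pi^2}\,\vartheta_1[\Omega],\qquad
\sum_{n=1}^3\frac1{\lambda_n[\Omega]}\ge\frac{3\pi^2}{k^2\,\vartheta_1[\Omega]} .
$$
In each inequality, equality holds if and only if $\Omega$ is a ball.
\end{cor}

\begin{proof}
The minimum and the harmonic mean of three positive numbers do not exceed their geometric mean, and the three eigenvalues of a ball coincide.
\end{proof}

\begin{cor}\label{geometric}
Let $\Omega$ be a cavity with inradius $R$. Then
$$
\lambda_1[\Omega]\le\big(\lambda_1[\Omega]\lambda_2[\Omega]\lambda_3[\Omega]\big)^{1/3}\le\frac{k^2}{R^2}.
$$
If $\Omega$ is convex, the right-hand side can be replaced by $k^2\,{\rm Per}(\Omega)/(3R\,{\rm Vol}(\Omega))$. In both cases the upper bound is attained if and only if $\Omega$ is a ball.
\end{cor}

\begin{proof}
Domain monotonicity gives $\vartheta_1[\Omega]\le\pi^2/R^2$. For convex domains in $\R^3$, Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{fk} proved that $\vartheta_1[\Omega]\le\pi^2\,{\rm Per}(\Omega)/(3R\,{\rm Vol}(\Omega))$. Both bounds are equalities for balls, and Theorem~\ref{product} applies.
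\end{proof}

\begin{rem}
The ball does not maximize $\lambda_2/\vartheta_1$ or $\lambda_3/\vartheta_1$. Indeed, deform it by $x\mapsto x+tSx$ with $S={\rm diag}(1,1,-2)$. By the Rellich--Nagy-type theorem of \cite{lz}, the derivatives at $t=0$ of the three branches issuing from $k^2$ are the eigenvalues of a positive multiple of $S$, while $\vartheta_1$ is stationary. This is why a symmetric function of the whole triple appears in Theorem~\ref{product}. Our proof does not cover the other two elementary symmetric functions. By Maclaurin's inequalities, they would both be maximized by the ball if \eqref{introprod} held for the arithmetic mean.
\end{rem}

\section{Appendix: power series of the radial profiles}

Here we prove the inequalities in one variable which were used above. Rayleigh's formula for $j_n$ and the bound $|j_n(x)|\le x^n/(2n+1)!!$, see \cite[Chps.~9, 10]{abste}, give
\begin{equation}\label{lommel}
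j_0\big(x\sqrt{1-s}\big)=\sum_{n=0}^\infty\frac{x^nj_n(x)}{2^nn!}\,s^n,\qquad
0\le\frac{x^nj_n(x)}{2^nn!}\le\frac{x^{2n}}{(2n+1)!}\quad{\rm for}\ 0<x\le\pi .
\end{equation}
Thus the coefficients of $z$ and $v$ are $J_n/(2^nn!)$, where $J_1=1$ and $J_{n+1}=(2n+1)J_n-x^2J_{n-1}$. For $z$ we take $x^2=\pi^2$ and $J_0=0$, and for $v$ we take $x^2=\mu$ and $J_0=1/\mu$.

Recall that $r^2=1-s$ and $d/dr=-2r\,d/ds$. Each function in the table below is obtained from $z$, $v$ and their $s$-derivatives of order at most three by sums, products and exact divisions by $s$. The norm $\sum_n|w_n|$ of a series $\sum_nw_ns^n$ is submultiplicative, and division by $s$ only shifts the coefficients. By \eqref{lommel}, the terms of $z$ and $v$ of degree greater than $12$ contribute less than $10^{-11}$ to $\sum_nn^3|w_n|$, which is negligible at the precision displayed. The table therefore results from finitely many multiplications of polynomials, with
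$$
\pi^2=9.8696044\ldots,\qquad \mu=7.5279295\ldots,\qquad C=1.4686454\ldots
$$
Each coefficient is given with an error of at most $10^{-4}$. The last column is an upper bound for $\sum_{n\ge6}|w_n|$.

{\small
$$
\begin{array}{c|rrrrrr|r}
 &1&s&s^2&s^3&s^4&s^5&{\rm rest}\\ \hline
\hat z&1&0.75&0.2138&0.0328&0.0032&0.0002&0.001\\
\hat f&1&0.52&0.1030&0.0117&0.0008&0.0000&0.001\\
\hat h&0.2657&0.1021&0.0124&0.0011&0.0001&0.0000&0.001\\
\hat p'&0.0615&0.2565&0.0555&0.0073&0.0006&0.0000&0.001\\
P&0.5314&0.4084&0.1283&0.0236&0.0032&0.0003&0.001\\
G&0.08&-0.0762&-0.0946&-0.0394&-0.0095&-0.0016&0.001\\
K&1.1697&1.1496&-0.1968&-0.6261&-0.3033&-0.0811&0.018\\
N&0.1536&-0.0640&0.1479&0.1870&0.0776&0.0185&0.004\\
1.6\hat f^2+4\pi^2\hat p^2&4.3866&1.0191&-0.7068&-0.3398&-0.0682&-0.0095&0.002\\ \hline
c_1&0.1877&0.0930&0.0275&0.0035&0.0002&0.0000&0.001\\
c_2&0.3413&0.0290&-0.0456&-0.0111&-0.0015&-0.0001&0.001\\
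c_3&0.0563&0.1549&0.0795&0.0182&0.0028&0.0003&0.001\\
c_4&0.1531&-0.0695&-0.0662&-0.0151&-0.0022&-0.0002&0.001\\
c_5&0.3149&0.1421&-0.0935&-0.0417&-0.0087&-0.0011&0.001\\ \hline
a_{11}&0.2211&0.2017&0.0793&0.0186&0.0031&0.0004&0.001\\
a_{12}&0&0.2017&0.1587&0.0559&0.0122&0.0019&0.001\\
a_{13}&0.2356&0.2056&0.0806&0.0191&0.0032&0.0004&0.001\\
a_{22}&0.1915&0.3275&0.4138&0.0106&-0.0703&-0.0296&0.009\\
a_{23}&0.1784&0.1321&-0.1265&-0.1378&-0.0547&-0.0127&0.003\\
a_{33}&0.8993&0.6243&0.1482&-0.0042&-0.0138&-0.0048&0.002\\ \hline
b_{11}&0.1067&0.0254&0.1363&0.1470&0.0751&0.0257&0.009\\
b_{12}&0.0325&0.2956&0.4711&0.2823&0.1024&0.0268&0.007\\
b_{13}&0.1708&0.0114&-0.0909&-0.0661&-0.0266&-0.0074&0.003\\
b_{22}&0.6130&1.1972&-0.0100&-0.5002&-0.2842&-0.0902&0.026\\
b_{23}&-0.0957&-0.2133&0.0547&0.1141&0.0610&0.0201&0.007\\
b_{33}&0.5186&0.3799&0.0624&-0.0297&-0.0214&-0.0072&0.003
\end{array}
$$
}

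By Abel summation, {\it the values of $\sum_nw_ns^n$ on $[0,1]$ lie between the infimum and the supremum of the partial sums $w_0+\dots+w_n$}. The linear inequalities below are read from the table by this rule. Note that the partial sums for $r^2w=(1-s)w$ are the coefficients of $w$.

\begin{proof}[Proof of Lemma~\ref{profiles}]
The coefficients of $\hat z$, $\hat f$ and $\hat q=\hat f-\delta(1-s)$ are non-negative by \eqref{lommel}. Hence $\hat f\ge1$, $\hat z'\le0$ and $\hat q'\le0$, and clearly $\hat q\le\hat f$. The table gives $\hat p'>0$, $\hat f\le\hat z$ and $1.6\hat f^2+4\pi^2\hat p^2\ge4.2$. Finally,
$$
\hat q-0.8\,\hat z=0.12-0.0680\,s^2-0.0146\,s^3-0.0017\,s^4-\dots,
$$
where the coefficient of $s$ is exactly zero. By \eqref{lommel}, the omitted terms satisfy $\sum_nn|w_n|<0.01$. Thus $\hat q\ge0.8\,\hat z$ and $d\hat q/ds\le0.8\,d\hat z/ds$. These two inequalities show that $\hat q/\hat z$ is non-increasing in $s$, that is, non-decreasing in $r$.
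\end{proof}

\begin{lem}\label{positive}
For all $r\in[0,1]$ the matrices \eqref{twomatrices} are positive definite and inequalities \eqref{tangential} hold.
\end{lem}

\begin{proof}
We have $P\ge0.53$, $-0.15\le G\le0.08$ and $0\le c_3+c_4\le0.32$. These bounds imply \eqref{tangential}.

For the first matrix, the table gives $a_{11}>0$ and
\begin{gather*}
0\le a_{12}\le a_{11},\qquad 0\le a_{13}\le1.1\,a_{11},\qquad r^2a_{12}\le0.21,\qquad r^2a_{13}\le0.24,\\
a_{22}-r^2a_{12}\ge0.19,\qquad -0.03\le a_{23}\le0.32,\qquad a_{33}\ge0.89 .
\end{gather*}
Hence the entries of the Schur complement of $a_{11}$ satisfy
$$
a_{22}-\frac{r^2a_{12}^2}{a_{11}}\ge0.19,\qquad
a_{33}-\frac{r^2a_{13}^2}{a_{11}}\ge0.62,\qquad
\Big|a_{23}-\frac{r^2a_{12}a_{13}}{a_{11}}\Big|\le0.32 .
$$
Since $0.32^2<0.19\cdot0.62$, the first matrix is positive definite.

For the second matrix set $w=0.1+0.22\,s$. The table gives
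$$
|b_{23}|\le w,\qquad |b_{13}|\le0.183,\qquad b_{33}-w\ge0.41,\qquad b_{12}>0 .
$$
For $t\in\R^3$ we have $2|b_{23}t_2t_3|\le w(t_2^2+t_3^2)$. Since $0.183^2<0.085\cdot0.4$, we also have $2r|b_{13}t_1t_3|\le0.085\,r^2t_1^2+0.4\,t_3^2$. Therefore the quadratic form of the second matrix is at least
$$
(b_{11}-0.085\,r^2)\,t_1^2-2rb_{12}\,t_1t_2+(b_{22}-w)\,t_2^2+0.01\,t_3^2 .
$$
The smallest partial sums for the two series
$$
3(b_{11}-0.085\,r^2)-b_{12},\qquad b_{22}-w-3r^2b_{12}
$$
are those of index two, and they exceed $0.004$ and $0.06$ respectively. So both functions are positive. It follows that $b_{11}-0.085\,r^2>0$ and $(b_{11}-0.085\,r^2)(b_{22}-w)>r^2b_{12}^2$, and the second matrix is positive definite.
\end{proof}

\end{document}
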